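\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amssymb, fullpage}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rema}[prop]{Remark}

\def\bQ{{\mathbb Q}}
\def\bR{{\mathbb R}}
\def\bP{{\mathbb P}}
\def\cF{{\mathcal F}}
\def\cO{{\mathcal O}}
\def\cT{{\mathcal T}}
\def\cY{{\mathcal Y}}
\def\hY{\widehat{\mathcal Y}}
\def\Pic{\mathrm{Pic}}
\def\vol{\mathrm{vol}}
\def\Nef{\mathrm{Nef}}
\def\Hilb{\mathrm{Hilb}}
\def\Supp{\mathrm{Supp}}
\def\Der{\mathrm{Der}}
\def\Aut{\mathrm{Aut}}
\def\Nm{\mathrm{Nm}}
\def\Eff{\overline{\mathrm{Eff}}}

\title[A short proof of geometric consistency]{A short proof of the geometric consistency of Manin's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

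\begin{document}

\begin{abstract}
Lehmann, Sengupta and Tanimoto showed that the rational points coming from generically finite maps with larger geometric invariants all lie in one thin set. We give a short proof of the precise form of their theorem over any field of characteristic $0$. An argument with a single derivation bounds the moduli of adjoint rigid maps, and a norm computation replaces the analysis of twists and fundamental groups.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $X$ be a geometrically uniruled smooth projective variety over a field $F$ of characteristic $0$, polarized by a big and nef $\bQ$-divisor $L$. Write $\Eff^{1}(X) \subset N^{1}(X)$ for the pseudo-effective cone and $\Nef_{1}(X) \subset N_{1}(X)$ for its dual, and set
\begin{align*}
a(X,L) &= \min \{ t \in \bR \mid K_{X} + tL \in \Eff^{1}(X) \}, \\
\cF_{X,L} &= \{ \alpha \in \Nef_{1}(X) \mid (K_{X} + a(X,L)L) \cdot \alpha = 0 \}, \\
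b(F,X,L) &= \dim \cF_{X,L}, \\
d(X,L) &= \dim X - \kappa(K_{X} + a(X,L)L).
\end{align*}
By convention $a$ and $b$ are infinite for a nef divisor which is not big.

When $F$ is a number field and $X$ is Fano, Manin's Conjecture (\cite{FMT89}, \cite{BM90}) predicts that outside of an exceptional set the number of rational points of height at most $T$ grows like $T^{a(X,L)} \log(T)^{b(F,X,L)-1}$. The example of \cite{BT96} shows that the exceptional set may have to be Zariski dense, and \cite{Pey03} proposed that it should be thin. The following maps put this proposal to the test, since their sources are expected to have more points than $X$ does.

\begin{defi}[\cite{LST22}]
Let $Y$ be a smooth projective variety and let $f: Y \to X$ be generically finite onto its image. We call $f$ a breaking thin map if $(a(Y,f^{*}L),b(F,Y,f^{*}L))$ is lexicographically larger than $(a(X,L),b(F,X,L))$.
\end{defi}

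Lehmann, Sengupta and Tanimoto proved that such maps never contradict the thin set version of the conjecture.

\begin{theo}[{\cite[Theorem 1.4]{LST22}}] \label{theo: main}
There is a thin subset of $X(F)$ which contains $f(Y(F))$ for every breaking thin map $f: Y \to X$.
\end{theo}

Their precise result \cite[Theorem 5.7]{LST22} also covers certain maps whose $a$ and $b$ invariants equal those of $X$. The purpose of this paper is to give a short proof of both statements. We deduce them from the following formulation (see Corollary \ref{coro: exceptional}).

\begin{theo} \label{theo: precise}
Suppose that $X$ is geometrically integral. There is a thin subset $Z \subset X(F)$ with the following property. Let $Y$ be a smooth projective variety and let $f: Y \to X$ be generically finite onto its image. If $a(Y,f^{*}L) \geq a(X,L)$ and $f(Y(F)) \not\subset Z$, then
\begin{enumerate}
\item $a(Y,f^{*}L) = a(X,L)$ and $d(Y,f^{*}L) \leq d(X,L)$;
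\item $b(F,Y,f^{*}L) \leq b(F,X,L)$, with strict inequality if $d(Y,f^{*}L) < d(X,L)$;
\item $f_{*}: N_{1}(Y) \to N_{1}(X)$ is injective on $\cF_{Y,f^{*}L}$.
\end{enumerate}
\end{theo}

Special cases of Theorem \ref{theo: main} were obtained in \cite{HTT15}, \cite{LTT18}, \cite{HJ17}, \cite{LT17} and \cite{Sen21}; see \cite{LT19} for a survey. As far as we know the only proof of the general case is that of \cite{LST22}. It first bounds the adjoint rigid subvarieties of $X$, and then classifies their covers by means of branch divisors and \'etale fundamental groups. Its hardest step, \cite[Lemma 8.3]{LST22}, descends these covers to $F$ so that a base change of each $f$ factors through a twist of one of them, compatibly with a given rational point. Finally, \cite[Theorem 6.3]{LST22} controls the twists.

\subsection{A summary of the proof}
Rescale $L$ so that $a(X,L)=1$. Following \cite{LST22}, we study $f: Y \to X$ through the Iitaka fibration of its adjoint divisor. However, we never factor $f$ through another map over $F$. We only need to recognize the geometric generic fiber $\Gamma$ of this fibration, and so no cover has to be descended to the ground field.

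The first step is to show that, away from a closed subset of $X$, the maps $\Gamma \to X$ belong to finitely many families $s_{j}: \cY_{j} \to X$ for which $s_{j}$ is \emph{generically finite}. Birkar's theorem gives finitely many families. If one of them has dimension larger than $\dim X$, then Cramer's rule produces a derivation which moves the parameters, kills the functions on $X$, and has poles only along divisors contracted by the minimal model program. Linear algebra shows that the family descends to the constants of this derivation, so that it has a superfluous parameter. This handles subvarieties and their covers simultaneously.

The second step is arithmetic. We let $Z$ consist of a closed subset together with the Hilbert thin sets of the $s_{j}$. If $f(Y(F)) \not\subset Z$, then the pullback of each cover $s_{j}$ to $Y$ is irreducible. One of them acquires a section over $\Gamma$, and so it splits there into Galois conjugate sections. Consequently, if a divisor $P$ on $\cY_{j}$ agrees on $\Gamma$ with a divisor $D$ on $Y$, then $f^{*}s_{j*}P$ agrees with $\deg(s_{j})D$ up to divisors orthogonal to $\cF_{Y,f^{*}L}$. Thus every divisor on $Y$ comes from $X$ modulo such divisors, and Theorem \ref{theo: precise} follows.

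\begin{rema}
The deep inputs are \cite{BCHM10} and \cite{Bir21}, which are also the foundation of \cite{LST22}; Section \ref{sect: mmp} states what we need from them. We use no result of \cite{LST22}, \cite{LT17}, \cite{HJ17} or \cite{Sen21}. In particular we do not need the constancy of the $a$ and $b$ invariants in families or any control of branch divisors. On the other hand, we do not recover the factorization statements proved along the way in \cite{LST22}, which are of independent interest.
\end{rema}

\subsection{Structure of the paper}
Section \ref{sect: prelim} fixes notation and recalls two standard lemmas, and Section \ref{sect: mmp} records the input from the minimal model program. Section \ref{sect: inv} expresses the $b$-invariant as the dimension of a quotient of the Picard group. Sections \ref{sect: descent} and \ref{sect: bounded} carry out the first step of the proof, and Section \ref{sect: thin} carries out the second.

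\section{Preliminaries} \label{sect: prelim}

All fields have characteristic $0$. Varieties are integral but need not be geometrically integral. A subset of $X(F)$ is thin if it is a finite union of sets $h(W(F))$, where each $h: W \to X$ is a morphism of varieties which is generically finite onto its image and has no rational section.

For $\bQ$-divisors on a normal projective variety we write $D \succeq D'$ if $D - D'$ is $\bQ$-linearly equivalent to an effective $\bQ$-divisor. On a geometrically integral variety this relation, bigness, pseudo-effectivity and the Iitaka dimension are unaffected by extensions of the ground field.

Let $Y$ be a geometrically integral smooth projective variety and let $M$ be a $\bQ$-divisor on $Y$. If $\mu: Y' \to Y$ is a birational morphism from a smooth projective variety, then
\begin{equation} \label{eq: blowup}
K_{Y'} + \mu^{*}M = \mu^{*}(K_{Y} + M) + E
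\end{equation}
where $E$ is effective and its support is the union of the $\mu$-exceptional divisors. Hence the multiples of the two adjoint divisors have the same sections, and $a$ and $d$ are birational invariants. Suppose that $K_{Y} + M \succeq 0$. After such a modification, a sufficiently divisible multiple $m(K_{Y}+M)$ defines a morphism $\pi: Y \to B$ onto a projective variety of dimension $\kappa(K_{Y}+M)$. This is the Iitaka fibration (\cite[Section 2.1.C]{Laz04}). Its geometric generic fiber $\Gamma$ is smooth and integral with $\kappa(K_{\Gamma} + M|_{\Gamma}) = 0$, and $\pi^{*}A \preceq m(K_{Y}+M)$ for an ample divisor $A$ on $B$.

Rational points enter the proof only through the following form of Hilbert's Irreducibility Theorem (compare \cite[Proposition 3.3.1]{Ser92}).

\begin{lemm} \label{lemm: hilbert}
Let $U \subset X$ be a dense open subset and let $U' \to U$ be a finite \'etale cover with $U'$ irreducible. There is a thin set $Z \subset X(F)$ such that $Y \times_{X} U'$ is irreducible for every morphism $f: Y \to X$ from a smooth variety with $f(Y(F)) \not\subset Z$.
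\end{lemm}

\begin{proof}
We may replace $U'$ by its Galois closure, with group $G$. Let $Z$ be the union of $(X \setminus U)(F)$ and the images of $(U'/G')(F)$ for all proper subgroups $G' \subset G$. Suppose that $y \in Y(F)$ and $x = f(y) \notin Z$. The group $G$ acts transitively on the points of $U'_{x}$, and a point with stabilizer $G'$ maps to a rational point of $U'/G'$. Thus $U'_{x}$ is connected. It follows that the finite \'etale cover $Y \times_{X} U' \to f^{-1}(U)$ is connected, and it is irreducible because it is smooth.
\end{proof}

\begin{lemm} \label{lemm: picard}
Let $\cY \to T$ be a smooth projective morphism of smooth varieties with geometrically integral fibers. Suppose that $H^{1}(\cO) = H^{2}(\cO) = 0$ on some geometric fiber. Then there is an \'etale morphism of varieties $T' \to T$ such that $\Pic(\cY_{T'})$ surjects onto the Picard group of every geometric fiber of $\cY_{T'} \to T'$.
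\end{lemm}

\begin{proof}
After shrinking $T$ the vanishing holds on every fiber. The Picard scheme is then separated and \'etale over $T$ (\cite[9.4.8, 9.5.11, 9.5.19]{Kle05}). In particular the Picard group of the geometric generic fiber equals its N\'eron--Severi group, and so it is finitely generated. Choose $T'$ so that a set of generators extends to $\cY_{T'}$. Then every point in the generic fiber of $\Pic_{\cY_{T'}/T'}$ lies on a section defined by a line bundle on $\cY_{T'}$. These sections are closed by separatedness, and by flatness every point of the Picard scheme is a specialization of a point in the generic fiber. Hence the sections cover the Picard scheme.
\end{proof}

\section{The minimal model program} \label{sect: mmp}

If $M$ is a big and nef $\bQ$-divisor on a smooth projective variety, then there is an effective divisor $E$ such that $M - \epsilon E$ is ample for all small $\epsilon > 0$. Thus every positive multiple of $M$ is the sum of an ample divisor and a klt boundary, and the results of \cite{BCHM10} apply.

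\begin{theo}[{\cite[Theorem D and Corollary 1.1.5]{BCHM10}, \cite[Theorem 2.16]{HTT15}}] \label{theo: polyhedral}
Let $M$ be a big and nef $\bQ$-divisor on a geometrically integral smooth projective variety $Y$, and suppose that $a = a(Y,M) > 0$. Then $a$ is rational. Moreover $K_{Y} + aM$ has a neighborhood in $N^{1}(Y)$ in which $\Eff^{1}(Y)$ is cut out by finitely many rational linear inequalities, and in which every pseudo-effective $\bQ$-divisor is $\succeq 0$.
\end{theo}

The references work over an algebraically closed field. The general case follows by intersecting with the rational subspace $N^{1}(Y)$ of the geometric N\'eron--Severi space.

\begin{theo}[{\cite[Theorem 1.1]{Bir21}}] \label{theo: BAB}
Fix an algebraically closed field, an integer $n$ and $\epsilon > 0$. There is an integer $C$ such that for every projective $\epsilon$-lc pair $(\Gamma',\Theta)$ of dimension $d \leq n$ with $-(K_{\Gamma'} + \Theta)$ ample, the variety $\Gamma'$ has a very ample divisor $A$ with $A^{d} \leq C$.
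\end{theo}

The link between adjoint rigidity and Fano varieties is well known (see \cite{LTT18}, \cite{LT17}, \cite{Sen21}). We recall the argument.

\begin{lemm} \label{lemm: fano}
Let $\Gamma$ be a smooth projective variety over an algebraically closed field and let $M$ be a big and nef $\bQ$-divisor with $\kappa(K_{\Gamma} + M) = 0$. Then $H^{i}(\Gamma,\cO_{\Gamma}) = 0$ for $i>0$, and there is a birational contraction $\phi: \Gamma \dashrightarrow \Gamma'$ to a normal $\bQ$-factorial projective variety such that
\begin{enumerate}
\item $\phi_{*}(K_{\Gamma} + M) \sim_{\bQ} 0$, so that $\phi$ contracts every effective divisor $R \preceq K_{\Gamma} + M$;
\item there is a $\frac{1}{3}$-lc pair $(\Gamma',\Theta)$ with $-(K_{\Gamma'} + \Theta)$ ample.
\end{enumerate}
\end{lemm}

\begin{proof}
Adding $\epsilon E$ to a general representative of $M - \epsilon E$, we find $\Delta \sim_{\bQ} M$ such that $(\Gamma,\Delta)$ is $\frac{1}{2}$-lc. By \cite[Theorem 1.2 and Corollary 3.9.2]{BCHM10} this pair has a log terminal model $\phi: (\Gamma,\Delta) \dashrightarrow (\Gamma',\Delta')$ and $K_{\Gamma'} + \Delta'$ is semiample. Its Iitaka dimension is $0$, which proves (1). The pair $(\Gamma',\Delta')$ is still $\frac{1}{2}$-lc and $\Delta'$ is big. Write $\Delta' \sim_{\bQ} A' + E'$ with $A'$ ample and $E'$ effective. Then $\Theta = (1-\delta)\Delta' + \delta E'$ satisfies (2) for small rational $\delta > 0$. Kawamata--Viehweg vanishing gives $H^{i}(\Gamma',\cO_{\Gamma'}) = 0$ for $i>0$, and this passes to $\Gamma$ because klt singularities are rational.
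\end{proof}

\section{Geometric invariants} \label{sect: inv}

In this section $Y$ is a geometrically integral smooth projective variety over any field and $M$ is a $\bQ$-divisor with $K_{Y} + M \succeq 0$. The three lemmas below are variants of facts found in \cite[Section 2]{HTT15} and \cite[Section 4.2]{LST22}.

\begin{defi}
Let $V(Y,M) \subset \Pic(Y)_{\bQ}$ be the subspace of those $D$ such that
\[
m(K_{Y} + M) + D \succeq 0 \quad \textrm{and} \quad m(K_{Y} + M) - D \succeq 0
\]
for some integer $m > 0$. We set $Q(Y,M) = \Pic(Y)_{\bQ}/V(Y,M)$.
\end{defi}

Note that an effective divisor $D$ lies in $V(Y,M)$ as soon as $D \preceq m(K_{Y}+M)$ for some $m>0$.

\begin{lemm} \label{lemm: birational}
Let $\mu: Y' \to Y$ be a birational morphism from a smooth projective variety. Then the $\mu$-exceptional divisors vanish in $Q(Y',\mu^{*}M)$, and $\mu^{*}$ and $\mu_{*}$ induce inverse isomorphisms between $Q(Y,M)$ and $Q(Y',\mu^{*}M)$.
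\end{lemm}

\begin{proof}
By \eqref{eq: blowup}, the exceptional divisors lie in $V(Y',\mu^{*}M)$ and both maps preserve the subspaces $V$. The two maps are inverse modulo exceptional divisors.
\end{proof}

\begin{lemm} \label{lemm: bvalue}
Suppose that $Y$ is defined over $F$, that $M$ is big and nef, and that $a(Y,M) = 1$. Then $V(Y,M)$ consists of the $\bQ$-divisors orthogonal to $\cF_{Y,M}$, and $b(F,Y,M) = \dim Q(Y,M)$.
\end{lemm}

\begin{proof}
If $D \in V(Y,M)$ and $\alpha \in \cF_{Y,M}$ then $\pm D \cdot \alpha \geq 0$, so $D \cdot \alpha = 0$. By Theorem \ref{theo: polyhedral}, near $K_{Y} + M$ the cone $\Eff^{1}(Y)$ is defined by inequalities $\alpha_{i} \geq 0$ for finitely many rational classes $\alpha_{i} \in N_{1}(Y)$ orthogonal to $K_{Y}+M$. Testing against $K_{Y} + M + \epsilon D$ for pseudo-effective $D$ shows that $\alpha_{i} \in \cF_{Y,M}$. If $D \in N^{1}(Y)$ is orthogonal to all $\alpha_{i}$, then both classes $K_{Y} + M \pm \epsilon D$ are pseudo-effective for small $\epsilon$, and so $D$ is orthogonal to $\cF_{Y,M}$. Thus the rational classes $\alpha_{i}$ have the same span as $\cF_{Y,M}$. If in addition $D$ is a $\bQ$-divisor, then $D \in V(Y,M)$ by the last assertion of Theorem \ref{theo: polyhedral}.
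\end{proof}

\begin{lemm} \label{lemm: fiber}
Suppose that the Iitaka fibration $\pi: Y \to B$ of $K_{Y}+M$ is a morphism and let $\iota: \Gamma \to Y$ be a geometric generic fiber. Then $\iota^{*}$ induces an injection $Q(Y,M) \to Q(\Gamma,\iota^{*}M)$.
\end{lemm}

\begin{proof}
The map is well defined since $\iota^{*}K_{Y} \sim K_{\Gamma}$. If $\iota^{*}D \in V(\Gamma,\iota^{*}M)$, then for some $m$ the divisors $m(K_{Y}+M) \pm D$ are $\succeq 0$ on the generic fiber. So they are $\bQ$-linearly equivalent to divisors whose negative parts are $\pi$-vertical. A vertical divisor is bounded above by the pullback of an ample divisor, and hence is $\preceq$ a multiple of $K_{Y}+M$. Thus $D \in V(Y,M)$.
\end{proof}

\section{Descent to constants} \label{sect: descent}

For the rest of the paper $X$ and $L$ are as in Theorem \ref{theo: precise} and $n = \dim X$. Since $X$ is geometrically uniruled we have $a(X,L) > 0$. Rescaling $L$ rescales all $a$-invariants by the same factor and does not affect $\cF$, $b$ or $d$. By Theorem \ref{theo: polyhedral} we may therefore assume that
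\[
a(X,L) = 1 \quad \textrm{and} \quad K_{X} + L \succeq 0.
\]
We fix a positive integer $m_{0}$ and effective divisors $H$ and $E_{0}$ such that $H$ is very ample and $m_{0}L \sim H + E_{0}$.

If $\Gamma$ is a variety over a field $k \supset F$, a morphism $g: \Gamma \to X$ means a morphism of $F$-schemes, or equivalently a $k$-morphism $\Gamma \to X_{k}$. Such a map is dominant when its image lies in no proper closed subset \emph{defined over $F$}. This can happen even if $\dim \Gamma < n$, and it gives an inclusion $F(X) \subset k(\Gamma)$. We say that two morphisms from $k$-varieties to $X$ are \emph{equivalent} if they differ by a $k$-birational map between their sources.

The next proposition takes the place of two earlier results: \cite[Proposition 4.14]{LT17} on families of adjoint rigid subvarieties, and the study of adjoint rigid covers in \cite{Sen21}. As in \cite{Sen21}, we use the fact that ramification is contracted by the minimal model program. The idea of descending a variety to the constants of a derivation comes from Buium's work \cite{Bui86} (see also \cite{Gil02}); the version we need is proved directly.

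\begin{prop} \label{prop: descent}
Let $k$ be an algebraically closed field of finite transcendence degree $r$ over $F$, let $\Gamma$ be a smooth projective $k$-variety of dimension $d>0$, and let $g: \Gamma \to X$ be dominant. Suppose that $g^{*}L$ is big and $\kappa(K_{\Gamma} + g^{*}L) \leq 0$. If $r + d > n$, then $g$ is equivalent to the base change of a morphism $\Gamma_{0} \to X$, where $\Gamma_{0}$ is a smooth projective variety over an algebraically closed field $k_{0}$ with $F \subset k_{0} \subsetneq k$.
\end{prop}

\begin{proof}
Since $g^{*}L$ is big, $\Gamma \to X_{k}$ is generically finite onto its image. In other words $k(\Gamma)$ is algebraic over the compositum of $k$ and $F(X)$. Set $c = n-d$.

\medskip
\noindent
\textbf{Step 1: Construct a derivation.}
Let $\cT$ be the sheaf of $F$-derivations of $\cO_{\Gamma}$ and let $T_{\Gamma} \subset \cT$ be the tangent sheaf over $k$. As $\Gamma$ is smooth, we have an exact sequence of vector bundles
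\[
0 \to T_{\Gamma} \to \cT \to \Der_{F}(k) \otimes_{k} \cO_{\Gamma} \to 0,
\]
where $\Der_{F}(k)$ has dimension $r$ over $k$. Restricting derivations to functions on $X$ gives a map $dg: \cT \to g^{*}T_{X}$. At the generic point of $\Gamma$ it is injective on $T_{\Gamma}$, and it is surjective because derivations extend along field extensions in characteristic $0$.

For $v \in \Der_{F}(k)$ let $\tilde{v}$ denote a local lift to $\cT$. The formula
\[
\xi_{1} \wedge \dots \wedge \xi_{d} \mapsto dg(\xi_{1}) \wedge \dots \wedge dg(\xi_{d}) \wedge dg(\tilde{v}_{1}) \wedge \dots \wedge dg(\tilde{v}_{c})
\]
does not depend on the lifts, so it defines a map $\det T_{\Gamma} \to g^{*}\det T_{X}$. We regard it as a section
\[
\omega(v_{1},\dots,v_{c}) \in H^{0}(\Gamma, K_{\Gamma} - g^{*}K_{X})
\]
which is $k$-multilinear and alternating in the $v_{i}$. By the previous paragraph we can choose $v_{1},\dots,v_{c}$ so that $\omega_{0} = \omega(v_{1},\dots,v_{c})$ is non-zero. Let $R$ be its divisor and set $\Gamma^{\circ} = \Gamma \setminus \Supp(R)$. Since $g$ is dominant we have $g^{*}(K_{X} + L) \succeq 0$, and therefore
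\begin{equation} \label{eq: R}
0 \leq R \preceq K_{\Gamma} + g^{*}L.
\end{equation}
It follows that $\kappa(K_{\Gamma} + g^{*}L) = 0$ and that $\omega_{0}$ spans $H^{0}(\Gamma, K_{\Gamma} - g^{*}K_{X})$.

Since $r > c$, there is a $v \in \Der_{F}(k)$ outside the span of the $v_{i}$. Substituting $v$ for $v_{i}$ turns $\omega_{0}$ into $\lambda_{i}\omega_{0}$ for some $\lambda_{i} \in k$. After replacing $v$ by $v - \sum \lambda_{i}v_{i}$, which is still non-zero, we may assume that every $\lambda_{i}$ is zero. Locally on $\Gamma^{\circ}$, the images under $dg$ of a basis of $T_{\Gamma}$ and of the $\tilde{v}_{i}$ form a basis of $g^{*}T_{X}$. By Cramer's rule the coefficient of $dg(\tilde{v}_{i})$ in $dg(\tilde{v})$ is $\lambda_{i} = 0$, so $dg(\tilde{v})$ lies in $dg(T_{\Gamma})$. Hence $v$ has a unique lift $\partial \in H^{0}(\Gamma^{\circ},\cT)$ with $dg(\partial) = 0$.

In sum, $\partial$ is a derivation of $k(\Gamma)$ which preserves $\cO_{\Gamma^{\circ}}$, kills $F(X)$, and restricts to $v \neq 0$ on $k$.

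\medskip
\noindent
\textbf{Step 2: Find generators killed by $\partial$.}
Consider the space of rational functions
\[
W = H^{0}(\Gamma^{\circ}, \cO(mg^{*}H)) \subset k(\Gamma).
\]
Since $g^{*}H$ is big, we can choose $m$ so that $W$ generates the field $k(\Gamma)$ over $k$. The local equations of $H$ are killed by $\partial$, so $\partial W \subset W$. By \eqref{eq: R} the birational contraction $\phi: \Gamma \dashrightarrow \Gamma'$ of Lemma \ref{lemm: fano} contracts $R$. Thus $W \subset H^{0}(\Gamma', \cO(m\phi_{*}g^{*}H))$, and in particular $W$ has finite dimension over $k$.

Choose a transcendence basis $x_{1},\dots,x_{d}$ of $k(\Gamma)/k$ inside $F(X)$. It defines an \'etale map from a dense open subset of $\Gamma^{\circ} \setminus \Supp(g^{*}H)$ to $\mathbb{A}^{d}_{k}$, whose image contains a point of $\bQ^{d}$. After translating the $x_{i}$ by rational numbers, they are local coordinates at a closed point $p$ of this open set, and
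\[
W \subset \cO_{\Gamma,p} \subset k[[x_{1},\dots,x_{d}]].
\]
As $\partial x_{i} = 0$, the derivation $\partial$ preserves each power of the maximal ideal of $\cO_{\Gamma,p}$ and acts on Taylor series by applying $v$ to the coefficients.

Let $l = \dim W$ and choose $l$ monomials whose coefficients define an isomorphism $W \to k^{l}$. Let $w_{1},\dots,w_{l} \in W$ correspond to the standard basis. The chosen coefficients of $w_{i}$ are $0$ or $1$, so the chosen coefficients of $\partial w_{i} \in W$ all vanish. Hence $\partial w_{i} = 0$.

\medskip
\noindent
\textbf{Step 3: Descend.}
Let $k_{0} = \ker(v) \subsetneq k$. A derivation which kills a field kills its algebraic extensions, so $k_{0}$ is algebraically closed. Let $k_{1} \subset k(\Gamma)$ be the field generated by $k_{0}$, $F(X)$ and the $w_{i}$. It is finitely generated over $k_{0}$ and is killed by $\partial$.

The fields $k$ and $k_{1}$ are linearly disjoint over $k_{0}$. Otherwise, take a shortest relation $\sum \mu_{i}u_{i} = 0$ with $\mu_{i} \in k$ and $\mu_{1} = 1$ among elements $u_{i} \in k_{1}$ which are independent over $k_{0}$. Applying $\partial$ gives a shorter relation, which must be trivial. So every $\mu_{i}$ lies in $k_{0}$, a contradiction. Therefore $k(\Gamma)$ is the fraction field of $k_{1} \otimes_{k_{0}} k$. We take $\Gamma_{0}$ to be a smooth projective model of $k_{1}/k_{0}$ on which the map to $X$ given by $F(X) \subset k_{1}$ is a morphism.
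\end{proof}

\section{The boundedness of rigid maps} \label{sect: bounded}

Fix an algebraically closed field $\Omega$ of transcendence degree $n$ over $F$.

\begin{defi}
A \emph{rigid map} is a morphism $g: \Gamma \to X$ from a smooth projective $\Omega$-variety of positive dimension such that $g(\Gamma) \not\subset \Supp(E_{0})$, the divisor $g^{*}L$ is big, and $\kappa(K_{\Gamma} + ag^{*}L) = 0$ for some rational number $a \geq 1$.

A \emph{family} consists of a smooth projective morphism $q: \cY \to T$ of smooth quasi-projective $F$-varieties with geometrically integral fibers, together with a morphism $s: \cY \to X$. Its \emph{members} are the maps $\cY_{t} \to X$ for $t \in T(\Omega)$. The family is \emph{tight} if $s$ is dominant and generically finite.
\end{defi}

Equivalent maps from smooth projective $\Omega$-varieties have the same image, and if one of them is rigid then so is the other. We emphasize that $T$ need not be geometrically integral.

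\begin{lemm} \label{lemm: bounded}
There are finitely many families such that every rigid map is equivalent to a member of one of them.
\end{lemm}

\begin{proof}
Let $g: \Gamma \to X$ be a rigid map and let $d = \dim \Gamma \leq n$. Apply Lemma \ref{lemm: fano} to $M = ag^{*}L$. By Theorem \ref{theo: BAB} the variety $\Gamma'$ has a very ample divisor $A$ with $A^{d} \leq C$, where $C$ does not depend on $g$. Since $h^{0}(A) \leq A^{d} + d$, it embeds $\Gamma'$ in $\bP^{C+n}$. We bound the degree of the closure $\Gamma''$ of the image of
\[
(\phi,g): \Gamma \dashrightarrow (\bP^{C+n} \times X)_{\Omega}.
\]

Adjunction on a general curve section of $\Gamma'$ gives $-K_{\Gamma'} \cdot A^{d-1} \leq (d-1)A^{d} + 2$. Let $D$ be the pushforward to $\Gamma'$ of a member of $|g^{*}H|$. Since $g(\Gamma) \not\subset \Supp(E_{0})$ and $a \geq 1$ we have
\[
D \preceq m_{0}\phi_{*}g^{*}L \preceq -m_{0}K_{\Gamma'},
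\]
so $D$ has degree at most $C' = m_{0}(nC+2)$. A prime divisor of degree $\delta$ on $\Gamma'$ lies on a hypersurface of degree $\delta$ which does not contain $\Gamma'$, so $D \preceq C'A$. The degree of $\Gamma''$ with respect to $\cO(1) \boxtimes \cO(H)$ is the volume of the sum of the pullbacks of $A$ and $H$ to a resolution of $\phi$. Volumes do not decrease under birational pushforward, and thus
\[
\deg \Gamma'' \leq \vol(A + D) \leq (C'+1)^{n}C.
\]

Subvarieties of bounded degree have finitely many Hilbert polynomials (\cite[Section 2]{Gro61}). So the varieties $\Gamma''$ are $\Omega$-points of an open subscheme of $\Hilb(\bP^{C+n} \times X)$ of finite type over $F$, over which the universal family has geometrically integral fibers. Over any subvariety of this scheme, a resolution of the universal family is smooth and fiberwise birational to the universal family above a dense open set. Noetherian induction finishes the proof.
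\end{proof}

\begin{theo} \label{theo: tight}
There are a dense open subset $U \subset X$ and finitely many tight families such that every rigid map whose image meets $U$ is equivalent to a member of one of them.
\end{theo}

\begin{proof}
By Lemma \ref{lemm: bounded} it suffices to prove the statement for the rigid members of a single family $\cY \to T$. We use induction on $\dim T$, which allows us to replace $T$ by any dense open subset. If $s$ is not dominant we remove the closure of its image from $X$. If the family is tight or has no rigid member there is nothing to prove.

In the remaining case $s$ is dominant, $\dim \cY > n$, and some member $\cY_{t}$ is rigid. On this member the top self-intersection of $s^{*}L$ is positive and $\kappa(K_{\cY_{t}} + s^{*}L) \leq 0$. By flatness and semicontinuity the same is true on the geometric generic fiber $\Gamma$, taken over $k = \overline{F(T)}$. Proposition \ref{prop: descent} now gives a map $\Gamma_{0} \to X$ over an algebraically closed field $k_{0} \subsetneq k$. It spreads out to a family $\cY_{0} \to T_{0}$ with $F(T_{0}) \subset k_{0}$, and so $\dim T_{0} < \dim T$.

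The equivalence between $\Gamma$ and the base change of $\Gamma_{0}$ also spreads out. We obtain a variety $T'$, dominant morphisms $T' \to T$ and $T' \to T_{0}$, and a birational map
\[
\cY \times_{T} T' \dashrightarrow \cY_{0} \times_{T_{0}} T'
\]
over $T' \times X$. After shrinking $T'$ it is birational on every fiber. Hence every member of $\cY$ above a dense open subset of $T$ is equivalent to a member of $\cY_{0}$, and we conclude by induction.
\end{proof}

We next improve the properties of these families. From now on, for a variety $Y$ with a map to $X$ we write $V(Y)$ and $Q(Y)$ for the spaces attached to the pullback of $L$.

\begin{coro} \label{coro: tight}
In Theorem \ref{theo: tight} we may assume that $U \cap \Supp(E_{0}) = \emptyset$ and that each family extends to morphisms $q: \hY \to \widehat{T}$ and $s: \hY \to X$ of projective varieties, where $\hY$ is smooth, $s$ is finite \'etale over $U$, and $\dim T \geq \kappa(K_{X}+L)$. Furthermore, let $\Sigma \subset X$ be the closed set over which the fibers of $s: \hY \to X$ have positive dimension. We may assume that for every $t \in T(\Omega)$:
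\begin{enumerate}
\item $K_{\cY_{t}} + s^{*}L \succeq 0$, and pullback takes $V(X)$ into $V(\cY_{t})$;
\item $\Pic(\hY) \to \Pic(\cY_{t})$ is surjective;
\item every prime divisor on $\cY_{t}$ which maps into $\Sigma$ lies in $V(\cY_{t})$.
\end{enumerate}
\end{coro}

\begin{proof}
We are free to pull a tight family back along an \'etale morphism $T' \to T$. Indeed, the members which are lost lie above a proper closed subset of $T$. They sweep out a subset of $X$ of dimension less than $n$, whose closure we remove from $U$.

Discard the families with no rigid member. By Lemmas \ref{lemm: fano} and \ref{lemm: picard}, after an \'etale base change $\Pic(\cY)$ surjects onto every $\Pic(\cY_{t})$. Choose a compactification with $\hY$ smooth; then (2) holds. Let $R$ be the ramification divisor of $s$, so that
\begin{equation} \label{eq: ramification}
K_{\hY} + s^{*}L = s^{*}(K_{X} + L) + R.
\end{equation}
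As in the proof of Theorem \ref{theo: tight}, the left side has Iitaka dimension at most $0$ on the generic fiber of $q$. Thus all ratios of sections of its multiples lie in $F(T)$, and $\kappa(K_{X}+L) \leq \dim T$.

By semicontinuity, a divisor which is $\succeq 0$ on $\hY$ is $\succeq 0$ on every $\cY_{t}$. Since $K_{\hY}$ restricts to $K_{\cY_{t}}$, property (1) follows from \eqref{eq: ramification}, and so does the inequality $R|_{\cY_{t}} \preceq K_{\cY_{t}} + s^{*}L$.

The set $\Sigma$ has codimension at least $2$, so the divisorial components of $s^{-1}(\Sigma)$ are $s$-exceptional and lie in $\Supp(R)$. After shrinking $T$, no fiber is contained in $\Supp(R)$ and the other components of $s^{-1}(\Sigma)$ meet every fiber in codimension at least $2$. A prime divisor as in (3) is then a component of $R|_{\cY_{t}}$, which proves (3). Finally we shrink $U$ so that it avoids $E_{0}$ and each $s$ is finite \'etale over it.
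\end{proof}

\section{Constructing a thin set} \label{sect: thin}

Let $U$ and $s_{j}: \hY_{j} \to X$ be the open set and the finitely many maps given by Corollary \ref{coro: tight}. The use of Hilbert irreducibility to bound $b$-invariants goes back to \cite{LT17} and \cite[Theorem 6.3]{LST22}. The following proposition applies it directly to $Y$, without passing through twists.

\begin{prop} \label{prop: norm}
Let $Y$ be a geometrically integral smooth projective $F$-variety and let $f: Y \to X$ be generically finite onto its image. Suppose that $a(Y,f^{*}L) \geq 1$, that $f(Y)$ meets $U$, and that $Y \times_{X} s_{j}^{-1}(U)$ is irreducible for every $j$. Then $a(Y,f^{*}L) = 1$ and $d(Y,f^{*}L) \leq d(X,L)$. Moreover $f^{*}$ induces a surjection $Q(X) \to Q(Y)$, whose kernel is non-zero if $d(Y,f^{*}L) < d(X,L)$.
\end{prop}

\begin{proof}
Since $f(Y)$ meets $U$, the divisor $f^{*}L$ is big. By Theorem \ref{theo: polyhedral} the number $a = a(Y,f^{*}L)$ is rational and $K_{Y} + af^{*}L \succeq 0$; this divisor is not big. The hypotheses and the conclusions are birationally invariant (Lemma \ref{lemm: birational}), so we may assume that its Iitaka fibration $\pi: Y \to B$ is a morphism. Embed $F(B)$ in $\Omega$ over $F$, let $\iota: \Gamma \to Y$ be the resulting geometric generic fiber, and set $g = f \circ \iota$.

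\medskip
\noindent
\textbf{Step 1: Identify the fiber.}
The map $g$ is rigid and its image meets $U$. So it is equivalent to a member $\cY_{t}$ of one of our families, whose index we drop. Corollary \ref{coro: tight} (1) gives $K_{\Gamma} + g^{*}L \succeq 0$. If $a > 1$ then $K_{\Gamma} + ag^{*}L$ would be big, so $a = 1$. Furthermore
\begin{equation} \label{eq: d}
d(Y,f^{*}L) = \dim \Gamma = n - \dim T \leq n - \kappa(K_{X}+L) = d(X,L).
\end{equation}

Let $\sigma: \Gamma \dashrightarrow \cY_{t} \to \hY$ be the induced map. It is defined in codimension $1$ and satisfies $s \circ \sigma = g$. By applying Lemma \ref{lemm: birational} to a common resolution of $\Gamma$ and $\cY_{t}$ we transfer the three properties in Corollary \ref{coro: tight} to $\Gamma$:
\begin{enumerate}
\item $g^{*}V(X) \subset V(\Gamma)$;
\item $\sigma^{*}: \Pic(\hY)_{\bQ} \to Q(\Gamma)$ is surjective;
\item every divisor supported on $g^{-1}(\Sigma)$ vanishes in $Q(\Gamma)$.
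\end{enumerate}
By (1) and Lemma \ref{lemm: fiber}, pullback induces a map $f^{*}: Q(X) \to Q(Y)$.

\medskip
\noindent
\textbf{Step 2: Take the norm.}
Let $e = \deg s$. We claim that for $\bQ$-divisors $P$ on $\hY$ and $D$ on $Y$,
\begin{equation} \label{eq: claim}
\sigma^{*}P = \iota^{*}D \textrm{ in } Q(\Gamma) \quad \Longrightarrow \quad f^{*}s_{*}P = eD \textrm{ in } Q(Y).
\end{equation}
We may assume that $P$ has integer coefficients. The group $G = \Aut(\Omega/F(B))$ acts on the scheme $\Gamma$, and $\iota \circ \gamma = \iota$ for every $\gamma \in G$. In particular $G$ fixes the class of $K_{\Gamma} + g^{*}L$, and so it acts on $Q(\Gamma)$.

Consider the finite \'etale cover $\Gamma \times_{X} s^{-1}(U) \to g^{-1}(U)$ of degree $e$. Its total space is the base change to $\Omega$ of the generic fiber of $Y \times_{X} s^{-1}(U) \to B$, and this generic fiber is irreducible by hypothesis. Thus $G$ permutes the components of the cover transitively. The component defined by $\sigma$ has degree $1$, so they all do. In other words, there are $\gamma_{1},\dots,\gamma_{e} \in G$ such that the cover is split by the $e$ maps $\sigma_{i} = \sigma \circ \gamma_{i}$.

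Over $X \setminus \Sigma$ the map $s$ is finite and flat. Since $\Gamma$ is normal, the $\sigma_{i}$ are morphisms on $\Gamma \setminus g^{-1}(\Sigma)$. Choose an open cover of $X \setminus \Sigma$ such that $\cO(P)$ is trivial on the preimage of each open set. If $u$ runs over the resulting transition functions, then the norms $\Nm(u)$ are transition functions for $\cO(s_{*}P)$. We have
\[
g^{*}\Nm(u) = \prod_{i=1}^{e} \sigma_{i}^{*}u,
\]
as one checks at the generic point of $\Gamma$, where the cover is split. Hence $g^{*}s_{*}P \sim \sum \sigma_{i}^{*}P$ on $\Gamma \setminus g^{-1}(\Sigma)$. By (3) and the assumption on $P$, in $Q(\Gamma)$ we obtain
\[
\iota^{*}f^{*}s_{*}P = \sum_{i=1}^{e} \gamma_{i}^{*}\sigma^{*}P = \sum_{i=1}^{e} \gamma_{i}^{*}\iota^{*}D = e\,\iota^{*}D.
\]
Lemma \ref{lemm: fiber} now proves \eqref{eq: claim}.

\medskip
\noindent
\textbf{Step 3: Conclude.}
For any $D$ on $Y$, property (2) provides a divisor $P$ as in \eqref{eq: claim}. Thus $f^{*}: Q(X) \to Q(Y)$ is surjective.

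Suppose that $d(Y,f^{*}L) < d(X,L)$, so that $\dim T > \kappa(K_{X}+L)$ by \eqref{eq: d}. Let $P$ be the pullback to $\hY$ of a general hyperplane section of $\widehat{T}$. The class of $P$ is trivial on $\cY_{t}$, so \eqref{eq: claim} with $D=0$ shows that $s_{*}P$ lies in the kernel of $f^{*}$. As $P$ has no $s$-exceptional component, $P \leq s^{*}s_{*}P$. If $s_{*}P$ belonged to $V(X)$, we would have $P \preceq ms^{*}(K_{X}+L)$ for some $m>0$, and therefore
\[
\dim T = \kappa(P) \leq \kappa(s^{*}(K_{X}+L)) = \kappa(K_{X}+L).
\]
This is a contradiction, so $s_{*}P$ is non-zero in $Q(X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo: precise}]
Let $Z$ be the union of $(X \setminus U)(F)$ and the thin sets which Lemma \ref{lemm: hilbert} attaches to the covers $s_{j}^{-1}(U) \to U$. Let $f: Y \to X$ be as in the statement. Since $Y$ is smooth and has a rational point, it is geometrically integral. The remaining hypotheses of Proposition \ref{prop: norm} hold by the choice of $Z$. The proposition gives (1), and together with Lemma \ref{lemm: bvalue} it gives (2).

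For (3), suppose that $\alpha, \alpha' \in \cF_{Y,f^{*}L}$ have the same image under $f_{*}$. Then $\alpha - \alpha'$ is orthogonal to $f^{*}\Pic(X)_{\bQ}$ and to $V(Y)$. These subspaces span $\Pic(Y)_{\bQ}$ by Proposition \ref{prop: norm}, so $\alpha = \alpha'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo: main}]
If $X$ is not geometrically integral then $X(F)$ is empty. Otherwise, a breaking thin map cannot satisfy both (1) and (2) of Theorem \ref{theo: precise}, and so $f(Y(F)) \subset Z$.
\end{proof}

Finally we recall the exceptional set of \cite[Definition 5.1]{LST22}. It is defined on a smooth model of $X$ on which the canonical model of the adjoint divisor is a morphism, and it is the union of four sets. The set $Z_{0}$ consists by definition of the rational points of a proper closed subset. Each of the other three is a union of sets $f(Y(F))$, over thin maps $f: Y \to X$ from smooth projective varieties which satisfy
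\begin{equation} \label{eq: lex}
(a(Y,f^{*}L), b(F,Y,f^{*}L)) \geq (a(X,L), b(F,X,L)).
\end{equation}
The maps defining $Z_{1}$ have $d(Y,f^{*}L) < d(X,L)$, and those defining $Z_{3}$ have $d(Y,f^{*}L) > d(X,L)$. For the maps defining $Z_{2}$ the $d$-invariants agree, and either \eqref{eq: lex} is strict or $f$ is face contracting, meaning that $f_{*}: \cF_{Y,f^{*}L} \to \cF_{X,L}$ is not injective.

\begin{coro}[{\cite[Theorem 5.7]{LST22}}] \label{coro: exceptional}
The set $Z_{0} \cup Z_{1} \cup Z_{2} \cup Z_{3}$ lies in a thin subset of $X(F)$.
\end{coro}

\begin{proof}
Let $Z$ be as in Theorem \ref{theo: precise}, and suppose that $f$ satisfies \eqref{eq: lex} and $f(Y(F)) \not\subset Z$. By (1) and (2), equality holds in \eqref{eq: lex} and $d(Y,f^{*}L) = d(X,L)$. By (3), $f$ is not face contracting. Thus $f$ contributes to none of $Z_{1}$, $Z_{2}$, $Z_{3}$, and these three sets are contained in $Z$.
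\end{proof}

\end{document}
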